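\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\def\cH{{\mathcal H}} \def\cK{{\mathcal K}} \def\cL{{\mathcal L}}
\def\cE{{\mathcal E}} \def\cT{{\mathcal T}} \def\cU{{\mathcal U}}
\def\sM{{\mathfrak M}}
\def\dN{{\mathbb N}} \def\dC{{\mathbb C}} \def\dR{{\mathbb R}}
\def\dom{{\rm dom\,}} \def\ran{{\rm ran\,}} \def\spn{{\rm span\,}}
\def\RE{{\rm Re\,}} \def\IM{{\rm Im\,}}
\def\uphar{{\upharpoonright\,}} \def\f{\varphi}
\DeclareMathOperator{\cl}{cl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Powers of symmetric operators with prescribed defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a closed symmetric operator $S$ in a separable Hilbert space we consider the dimensions of the domains $\dom S^m$ and the codimensions of their closures in the graph norms of lower powers, the case $m=\infty$ included. We find all values that these numbers can take simultaneously. Up to an evident condition on eigenvectors, each possible collection is attained by a restriction of any given unbounded closed symmetric operator with a dense set of $C^\infty$-vectors. These assumptions on the given operator are necessary.

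In particular, for densely defined $S$ the codimensions $p$ and $q$ of the closures of $\dom S^2$ in the whole space and in $\dom S$ are subject only to $p\le q$. Each such pair is attained along one of Arlinski\u{\i}'s families $\{\cT_z\}_{\IM z>0}$. We also characterize the sequences of subspaces which are the closures of the domains of the powers of a closed symmetric operator.
\end{abstract}
\maketitle

\section{Introduction}
Let $S$ be a closed densely defined symmetric operator in an infinite-dimensional separable complex Hilbert space $\cH$. Following \cite{Arl24}, we distinguish four types of its square:
\begin{enumerate}
\item[(I)] $\dom S^2$ is a core of $S$;
\item[(II)] $\dom S^2$ is dense without being a core;
\item[(III)] $\dom S^2$ is neither dense nor zero;
\item[(IV)] $\dom S^2=\{0\}$.
\end{enumerate}
The type records only whether certain dimensions vanish. We define these dimensions for all powers, and from now on a symmetric operator need not be densely defined. Put
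\[
D_n=D_n(S):=\dom S^n,\qquad D_\infty:=\bigcap_nD_n,\qquad \|f\|_k^2:=\sum_{j=0}^k\|S^jf\|^2 .
\]
Let $\cl_k$ denote the closure in the norm $\|\cdot\|_k$, which is equivalent to the graph norm of $S^k$. The \textit{defects} of $S$ are the numbers
\begin{equation}\label{defects}
\begin{aligned}
q_{k,n}(S)&:=\dim\left(\cl_kD_n/\cl_kD_{n+1}\right),&&0\le k\le n<\infty,\\
c_k(S)&:=\dim\left(D_k/\cl_kD_\infty\right),&&0\le k<\infty .
\end{aligned}
\end{equation}
We also set $d_n(S):=\dim D_n$, $0\le n\le\infty$. The codimension of $\cl_kD_m$ in $D_k$ equals $q_{k,k}+\dots+q_{k,m-1}$. So $S$ is densely defined when $q_{0,0}=0$, and the four types correspond to
\[
q_{1,1}=0;\qquad q_{0,1}=0<q_{1,1};\qquad q_{0,1}>0,\ d_2>0;\qquad d_2=0 .
\]

Type (IV) was discovered by Na\u{\i}mark \cite{Nai}, and Chernoff \cite{Ch} gave a semibounded example. Schm\"udgen \cite[Theorem 5.2]{Sch} found operators of this type among the restrictions of every unbounded selfadjoint operator. Brasche and Neidhardt \cite{BN} extended this to restrictions of symmetric operators; see also \cite{AZ}. The paper \cite{Sch} also contains restrictions of type (II) and results on cores for higher powers (see Corollary 4.3 and Theorem 4.5 there, and the accounts in \cite{Arl24,GS,Mor}). Non-symmetric operators with $D_n\ne\{0\}=D_{n+1}$ are constructed in \cite{BJJS,Mor}. Arlinski\u{\i} \cite{Arl23,Arl24} associated with a maximal dissipative operator a family $\{\cT_z\}_{\IM z>0}$ of symmetric operators. He proved \cite[Theorem 9.1]{Arl24} that each of the types (I)--(IV) is attained along such a family, with $\cT_z\ge0$ in a prescribed sector.

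The papers \cite{Sch} and \cite{Arl24} are the closest to the present one. We know of no earlier description of the possible values of the defects, even for squares. \textit{The purpose of this paper is to describe all of them, and to attain them inside a prescribed operator.}

Call an array $\mathbf q=(q_{k,n})_{0\le k\le n}$ with entries in $\{0,1,\dots,\infty\}$ \textit{monotone} if
\[
q_{0,n}\le q_{1,n}\le\dots\le q_{n,n}\quad\text{for all }n .
\]
Let $\kappa(\mathbf q)$ be the least $k$ such that $q_{k,n}\ne0$ for infinitely many $n$, and let $\kappa(\mathbf q)=\infty$ if there is no such $k$. Let $A$ be an unbounded closed symmetric operator with dense $D_\infty(A)$, for instance an unbounded selfadjoint operator. We prove the following.

({\bf a}) Numbers $q_{k,n}$, $c_k$ are the defects of a closed symmetric operator $\Longleftrightarrow$ they are the defects of a closed restriction of $A$ $\Longleftrightarrow$ $\mathbf q$ is monotone and
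\begin{equation}\label{cond}
\begin{gathered}
c_k=r_k+\sum_{n\ge k}q_{k,n}\quad\text{for some }\ 0\le r_0\le r_1\le\dots\le\infty,\\
\text{where all } r_k=0\text{ if }\kappa(\mathbf q)=\infty .
\end{gathered}
\end{equation}
The assumptions on $A$ cannot be weakened (Theorem \ref{main}, Remark \ref{sharp}). The values of $d_n$, $n\le\infty$, that are compatible with given defects are found in Theorems \ref{main} and \ref{finite}.

({\bf b}) A decreasing sequence of subspaces consists of the closures of $\dom S^n$, $n\ge1$, for some closed symmetric $S$ $\Longleftrightarrow$ the sequence of dimensions is convex where it is finite (Corollary \ref{anychain}). For restrictions of a given operator see Corollary \ref{closures}.

({\bf c}) A triple $(p,q,d)$ equals $(q_{0,1},q_{1,1},d_2)$ for a closed densely defined restriction of $A$ $\Longleftrightarrow$ $p\le q$ and $\max\{p,d\}=\infty$. Each such triple is attained along a family $\{\cT_z\}$ which passes through a restriction of $A$ (Theorem \ref{squares}). This contains \cite[Theorem 9.1]{Arl24}.

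The proofs do not use the spectral theorem for $A$. The main tool is Theorem \ref{real}. It says that a sequence $E_n\subseteq\dom A^n$ with $E_{n+1}+AE_{n+1}\subseteq E_n$ can be imitated by the domains of the powers of a single restriction of $A$, as long as $A$ is unbounded on the $E_n$. Sequences with given defects are constructed in Sections \ref{s4} and \ref{s5}. The Baire category and Mittag-Leffler arguments used below are classical. The indexing in Section \ref{s5} is suggested by the decomposition of a sequence of linear maps into intervals.

\vskip 0.3cm
\textit{Notations}

A subspace is a closed linear manifold. Dimensions take values in $\dN_0\cup\{\infty\}$, where $\dN_0=\{0,1,\dots\}$. Throughout, $A$ is a closed symmetric operator in $\cH$ and $X_k:=D_k(A)$, $k\le\infty$. For finite $k$ this is a separable Hilbert space with the inner product $(f,g)_k=\sum_{j\le k}(A^jf,A^jg)$. We fix a dense sequence $\{x_{k,l}\}_{l\in\dN}$ in it, and $P_k[L]$ denotes the orthogonal projection in $X_k$ onto a subspace $L$. A bar denotes the closure in $\cH$. A linear functional is \textit{$k$-bounded} on a linear manifold $E$ if it is $\|\cdot\|_k$-continuous there, and \textit{$(-1)$-bounded} on $E$ if it vanishes there. The set of common zeros of a family $\Phi$ of functionals is $\ker\Phi$.

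\section{Linear manifolds on which a symmetric operator is unbounded}
By symmetry,
\begin{equation}\label{logconv}
\|A^jf\|^2\le\|A^{j-1}f\|\,\|A^{j+1}f\|,\qquad f\in X_{j+1},\ j\ge1 .
\end{equation}
Hence $\|A^jf\|\le\max\{\|f\|,\|A^kf\|\}$ for $j\le k$ and $f\in X_k$. This is the equivalence of norms mentioned in the Introduction. We begin with the classical Mittag-Leffler argument.

\begin{lemma}\label{ML}
Let $W_k$ be a subspace of $X_k$, and let $W_{k+1}$ be a dense subset of $W_k$, for every $k\in\dN_0$. Then $\bigcap_jW_j$ is dense in each $W_k$.
\end{lemma}
\begin{proof}
Given $f_k\in W_k$ and $\varepsilon>0$, choose $f_{j+1}\in W_{j+1}$, $j\ge k$, with $\|f_{j+1}-f_j\|_j<2^{-j-1}\varepsilon$. For every $l\ge k$ the sequence $\{f_j\}_{j\ge l}$ converges in $W_l$. The limit $f$ does not depend on $l$, and $\|f-f_k\|_k<\varepsilon$.
\end{proof}

\begin{definition}
A linear manifold $E\subseteq X_1$ is called ample if $A\uphar E$ is unbounded.
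\end{definition}
By the closed graph theorem, $E$ is ample if and only if $\overline E\not\subseteq X_1$.

\begin{lemma}\label{ample}
Let $m\in\dN$ and let $E\subseteq X_m$ be ample. Then
\begin{enumerate}
\item every linear manifold of finite codimension in $E$ is ample;
\item $\sup\{\|A^kf\|:f\in E,\ \|f\|_{k-1}\le1\}=\infty$ for $1\le k\le m$;
\item if $K\subset\cH$ is a finite-dimensional subspace, then the vectors $f\in E$ for which $f,Af,\dots,A^mf$ are linearly independent modulo $K$ are $\|\cdot\|_m$-dense in $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $E=E'+L$ with $\dim L<\infty$, then $\overline E=\overline{E'}+L$. So $\overline{E'}\subseteq X_1$ would imply $\overline E\subseteq X_1$.

(2) Given $t\ge1$, take $f\in E$ with $\|Af\|\ge t\|f\|>0$. By \eqref{logconv}, $\|A^{j+1}f\|\ge t\|A^jf\|$ for all $j<m$. Thus $\|A^kf\|\ge tk^{-1/2}\|f\|_{k-1}$.

(3) The manifold $E'=\{h\in E:A^jh\perp K,\ 0\le j\le m\}$ is ample by (1). Suppose that $h,\dots,A^mh$ are linearly dependent for every $h\in E'$. Then every $h\in E'$ lies in an invariant subspace of dimension at most $m$, and so is a sum of at most $m$ eigenvectors of $A$. If $m+1$ distinct eigenspaces were non-orthogonal to $E'$, a single $h\in E'$ would be non-orthogonal to all of them, which is impossible. Hence $E'$ lies in the sum of at most $m$ eigenspaces. This contradicts its ampleness.

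So $h,\dots,A^mh$ are independent for some $h\in E'$. For $f\in E$, consider the Gram determinant of the projections of $A^j(f+th)$, $0\le j\le m$, onto $K^\perp$. It is a polynomial in $t\in\dR$ with non-zero leading coefficient, so it is non-zero for all small $t\ne0$.
\end{proof}

We shall use families of functionals in which each member has a prescribed \textit{order} $k\in\dN_0$ and is a bounded functional on $X_k$. For such a family $\Phi$, let $\Phi_{\le k}$ consist of the members of order at most $k$.

\begin{definition}
Let $E\subseteq X_m$, $m\le\infty$, be a linear manifold, and let all orders in $\Phi$ be at most $m$. The family $\Phi$ is free on $E$ if, for every $k$, no non-trivial linear combination of its members of order $k$ is $(k-1)$-bounded on $E$.
\end{definition}

\begin{lemma}\label{free}
A finite family $\Phi$ which is free on $E\subseteq X_m$ is linearly independent on $E$, and for finite $k\le m$
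\[
\cl_k(E\cap\ker\Phi)=\cl_kE\cap\ker\Phi_{\le k}.
\]
\end{lemma}
\begin{proof}
If $l$ is the highest order occurring in a non-trivial linear combination of $\Phi$, then this combination is not $(l-1)$-bounded on $E$. This gives the independence.

The inclusion $\subseteq$ is clear. Let $\psi\in X_k^*$ vanish on $E\cap\ker\Phi$. On $E$ it coincides with a linear combination of $\Phi$, and by the first remark only members of $\Phi_{\le k}$ occur in it. By continuity the coincidence extends to $\cl_kE$. So $\psi$ vanishes on the right-hand side, and the Hahn--Banach theorem gives $\supseteq$.
\end{proof}

\begin{lemma}\label{generic}
Let $a,s\in\dN_0$ and $\lambda\in\dC$. Let $E\subseteq X_{a+s}$ be ample, let $K\subset X_a$ be finite-dimensional, and let $\Phi$ be a finite set of linear functionals on $E$. Then for all $g$ in a dense $G_\delta$ subset of $X_a\ominus K$ the functional
\[
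f\mapsto\left((A-\lambda I)^sf,g\right)_a
\]
is not $(a+s-1)$-bounded on $E\cap\ker\Phi$.
\end{lemma}
\begin{proof}
The manifold $E'=\{f\in E\cap\ker\Phi:(A-\lambda I)^sf\in X_a\ominus K\}$ is ample. If $a=s=0$, fix a non-zero $f\in E'$ and take all $g$ with $(f,g)\ne0$. Otherwise Lemma \ref{ample}(2) gives $f_n\in E'$ with $\|f_n\|_{a+s-1}\le1$ and $\|A^{a+s}f_n\|\to\infty$. The vectors $y_n=(A-\lambda I)^sf_n\in X_a\ominus K$ satisfy $\|y_n\|_a\ge\|A^ay_n\|\to\infty$. By the Banach--Steinhaus theorem, $\sup_n|(y_n,g)_a|=\infty$ on a dense $G_\delta$ set.
\end{proof}

Suppose that $\Phi$ is the set of members of order $a+s$ of a family which is free on $E$. Then the family stays free when the functional from Lemma \ref{generic} is adjoined to it with order $a+s$. By Baire's theorem, one vector $g$ serves for countably many triples $(E,s,\Phi)$.

\section{Restrictions modelled on a chain}\label{s3}
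The closed restrictions of $A$ are the operators $A\uphar Y$, where $Y$ is a subspace of $X_1$. Put $Y^{(0)}:=\cH$ and
\[
\begin{aligned}
Y^{(n)}&:=D_n(A\uphar Y)=\{f\in X_n:A^jf\in Y,\ 0\le j<n\},\\
M(Y)&:=\bigcap_{\lambda\in\dC\setminus\dR}(A-\lambda I)Y .
\end{aligned}
\]
These are subspaces of $X_n$ and of $\cH$, respectively, and both operations commute with intersections. By a theorem of Kre\u{\i}n \cite{Kr} (see also \cite[Section 2]{Arl24}), $M(Y)$ is the largest subspace which reduces $A\uphar Y$ to a selfadjoint operator. The operator $A\uphar Y$ is \textit{simple} if $M(Y)=\{0\}$. In particular, $M(F)=\{0\}$ if $F$ is finite-dimensional and contains no eigenvector of $A$.

\begin{lemma}\label{grow}
Let $F\subset X_1$ be finite-dimensional and let $f\in X_m$, $m\in\dN$. Assume that $f,\dots,A^mf$ are linearly independent modulo $F+AF$, and put $F'=F+\spn\{f,\dots,A^{m-1}f\}$. Then
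\[
F'^{(n)}=F^{(n)}\dotplus\spn\{A^jf:0\le j\le m-n\},\qquad n\in\dN .
\]
In particular, every eigenvector of $A$ in $F'$ belongs to $F$.
\end{lemma}
\begin{proof}
Each $g\in F'$ has a unique representation $g=g_0+\pi(A)f$, where $g_0\in F$ and $\pi$ is a polynomial of degree less than $m$. By the independence, $Ag=Ag_0+A\pi(A)f$ belongs to $F'$ if and only if $Ag_0\in F$ and $\deg\pi<m-1$. Iteration gives the formula. An eigenvector in $F'$ lies in $F'^{(m+1)}=F^{(m+1)}$.
\end{proof}

\begin{definition}
A chain for $A$ is a sequence $E=\{E_n\}_{n\in\dN_0}$, where $E_0=\cH$, each $E_n$ is a subspace of $X_n$, and $E_{n+1}+AE_{n+1}\subseteq E_n$. We put $E_\infty=\bigcap_nE_n$ and define $q_{k,n}(E)$, $c_k(E)$ by \eqref{defects} with $E_n$ in place of $D_n$.
\end{definition}
The domains of the powers of a closed restriction form a chain. They satisfy in addition $D_{n+1}=\{f\in D_n:Af\in D_n\}$, $n\ge1$, which is not required of a general chain.

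\begin{theorem}\label{real}
Let $E$ be a chain for a closed symmetric operator $A$. Let $F_0\subset X_1$ be a finite-dimensional subspace such that $F_0^{(n)}\subseteq E_n$ for all $n\in\dN$ (for instance, $F_0=\{0\}$). Then $A$ has a closed restriction $S$ with the following properties:
\begin{enumerate}
\item $F_0^{(n)}\subseteq D_n(S)\subseteq E_n$ for all $n\in\dN$;
\item if $1\le p\le\infty$ and $E_p$ is ample, then for all finite $k\le p$
\begin{equation}\label{two}
\cl_kD_p(S)=D_k(S)\cap\cl_kE_p,\qquad \cl_k\left(D_k(S)+E_p\right)=E_k ,
\end{equation}
and in particular $\overline{D_p(S)}=\overline{E_p}$;
\item $q_{k,n}(S)=q_{k,n}(E)$ if $E_{n+1}$ is ample, and $c_k(S)=c_k(E)$ if $E_\infty$ is ample;
\item $S$ is simple if $F_0$ contains no eigenvector of $A$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\cU$ be the set of $p\in\dN\cup\{\infty\}$ for which $E_p$ is ample. If $\cU=\emptyset$, take $S=A\uphar F_0$. So let $\cU\ne\emptyset$.

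Call a finite-dimensional subspace $F\subset X_1$ \textit{compatible} if $F^{(n)}\subseteq E_n$ for all $n\in\dN$. Call a finite-dimensional subspace $G\subset X_1$ \textit{regular} if, for each $p\in\cU$, the functionals
\[
f\mapsto(A^jf,g)_1\qquad(0\le j<p,\ g\text{ in a basis of }G),
\]
taken with the orders $j+1$, are free on $E_p$. Put $Y_G=X_1\ominus G$. Let $G$ be regular, $p\in\cU$, $m\in\dN$ and $0\le k\le m\le p$. Lemma \ref{free} gives
\begin{gather}
\cl_k\left(E_p\cap Y_G^{(m)}\right)=\cl_kE_p\cap Y_G^{(k)},\label{fin1}\\
E_m=\left(E_m\cap Y_G^{(m)}\right)+E_p .\label{fin2}
\end{gather}
For \eqref{fin2} we use that the finitely many functionals defining $Y_G^{(m)}$ are independent on $E_p\subseteq E_m$.

Consider pairs $(F,G)$, where $F$ is compatible, $G$ is regular and $F\subset Y_G$. Such a pair can be enlarged in two ways.

\textbf{(A) Enlarging $G$.} By Lemma \ref{generic} with $a=1$, $\lambda=0$, $K=F$, and by Baire's theorem, $G+\dC g$ is regular for a dense set of $g\in Y_F$. Repeating this, we choose a sequence $\{g_r\}$, dense in $Y_F$, such that every $G(r)=G+\spn\{g_1,\dots,g_r\}$ is regular. The subspaces $Y_{G(r)}$ decrease to $F$. Hence, in the strong operator topology,
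\[
P_k\big[Y_{G(r)}^{(k)}\big]\to P_k\big[F^{(k)}\big],\qquad P_0\big[M(Y_{G(r)})\big]\to P_0[M(F)] .
\]

\textbf{(B) Enlarging $F$.} Let $p\in\cU$, $m\in\dN$, $m\le p$. The manifold $E_p\cap Y_G^{(m)}$ is ample. By Lemma \ref{ample}(3), any of its vectors can be approximated in $\|\cdot\|_m$ by a vector $f$ of the same manifold to which Lemma \ref{grow} applies. The resulting space $F'$ lies in $Y_G$, and $f\in F'^{(m)}$. It is compatible, since $A^jf\in E_{m-j}\subseteq E_n$ for $j\le m-n$. It contains no new eigenvectors.

\textbf{The construction.} Starting with $F_0$ and $G_0=\{0\}$, we build increasing pairs $(F_i,G_i)$, and we write $Y_i=Y_{G_i}$. At step $i$ we first use (A) to choose $G_i\supseteq G_{i-1}$ with $F_{i-1}\subset Y_i$ such that for $k,l\le i$
\begin{gather}
\big\|\big(P_k[Y_i^{(k)}]-P_k[F_{i-1}^{(k)}]\big)x_{k,l}\big\|_k<1/i,\label{kill}\\
\big\|\big(P_0[M(Y_i)]-P_0[M(F_{i-1})]\big)x_{0,l}\big\|<1/i.\label{kills}
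\end{gather}
Then we apply (B) finitely many times to obtain $F_i\supseteq F_{i-1}$ with the following two properties. They are required for all $l\le i$, $1\le m\le i$, $k\le m$, and all $p\in\cU\cap\{m,\dots,i,\infty\}$.
\begin{enumerate}
\item[$(\alpha)$] The $\|\cdot\|_k$-distance from $P_k[\cl_kE_p\cap Y_i^{(k)}]x_{k,l}$ to $E_p\cap F_i^{(m)}$ is less than $1/i$.
\item[$(\beta)$] The $\|\cdot\|_m$-distance from $P_m[E_m]x_{m,l}$ to $F_i^{(m)}+E_p$ is less than $1/i$.
\end{enumerate}
For $(\alpha)$ combine \eqref{fin1} with (B). For $(\beta)$ combine \eqref{fin2} with (B), the latter applied to the ample manifold $E_m$.

Put $Y=\bigcap_iY_i$, $S=A\uphar Y$ and $D_k=D_k(S)$. Then $F_i\subseteq Y$ for all $i$, and $Y_i^{(k)}$ decreases to $D_k$.

(1) Since $F_{i-1}^{(k)}\subseteq D_k\subseteq Y_i^{(k)}$, estimate \eqref{kill} shows that
\[
P_k[D_k]x_{k,l}=\lim_iP_k[F_i^{(k)}]x_{k,l}\in E_k .
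\]
So $D_k\subseteq E_k$.

(2) Let $p\in\cU$. The second equality in \eqref{two} is trivial for $k=0$ and follows from $(\beta)$ for $k\ge1$. The projections in $(\alpha)$ converge strongly to $P_k[\cl_kE_p\cap D_k]$. Therefore
\begin{equation}\label{lim}
\cl_k(E_p\cap D_m)=\cl_kE_p\cap D_k,\qquad m\in\dN,\ k\le m\le p .
\end{equation}
For finite $p$, the choice $m=p$ gives the first equality in \eqref{two}. For $p=\infty$, put $W_k=\cl_kE_\infty\cap D_k$. Then $E_\infty\cap D_{k+1}\subseteq W_{k+1}\subseteq W_k$, so $W_{k+1}$ is dense in $W_k$ by \eqref{lim}. Since $\bigcap_kW_k=D_\infty$, Lemma \ref{ML} gives $\cl_kD_\infty=W_k$.

(3) Consider the natural bounded maps
\[
\cl_kD_n/\cl_kD_{n+1}\to\cl_kE_n/\cl_kE_{n+1},\qquad D_k/\cl_kD_\infty\to E_k/\cl_kE_\infty .
\]
Under the respective assumptions they are injective by the first equality in \eqref{two}. They have dense ranges, because $D_n+E_{n+1}$ is dense in $E_n$ and $D_k+E_\infty$ is dense in $E_k$. So the dimensions agree.

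(4) No $F_i$ contains an eigenvector, so $M(F_i)=\{0\}$. Now \eqref{kills} gives $M(Y)=\{0\}$.
\end{proof}

The chain $\cH,X_1,\{0\},\{0\},\dots$ recovers the existence of restrictions of type (IV), proved in \cite{Sch,BN}. More generally, the closures of all the domains can be prescribed.

\begin{corollary}\label{closures}
Let $\cK_1\supseteq\cK_2\supseteq\cdots$ be subspaces of $\cH$, each of which is either zero or not contained in $\dom A$. The following are equivalent:
\begin{enumerate}
\item[(i)] $A$ has a closed restriction $S$ with $\overline{\dom S^n}=\cK_n$ for all $n\in\dN$;
\item[(ii)] $E_n:=\{f\in X_n:A^jf\in\cK_{n-j},\ 0\le j<n\}$ is dense in $\cK_n$ for all $n\in\dN$.
\end{enumerate}
In particular, let $A$ be densely defined and let $\cK\not\subseteq\dom A$ be a subspace. Then $\cK=\overline{\dom S^2}$ for a closed densely defined $S\subseteq A$ if and only if $\cK\cap\dom A^2$ is dense in $\cK$.
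\end{corollary}
\begin{proof}
If (i) holds, then $D_n(S)\subseteq E_n\subseteq\cK_n$. If (ii) holds, then the $E_n$ form a chain whose terms are ample or zero, and Theorem \ref{real} applies. In the last statement the necessity is clear. For the sufficiency take $\cK_1=\cH$, $\cK_2=\cK$, $\cK_3=\{0\}$.
\end{proof}

\begin{remark}
The condition $\cK\not\subseteq\dom A$ cannot be dropped. Let $B$ be an unbounded selfadjoint operator in $\cL$. Put $A(x,y)=(y,x+By)$ in $\cL\oplus\cL$, and let $\cK=\cL\oplus\{0\}$. Then $\cK\cap\dom A^2=\dom B\oplus\{0\}$ is dense in $\cK$. Suppose that $S\subseteq A$ is closed and densely defined, with $\overline{\dom S^2}=\cK$. As $A$ is bounded on $\cK$, we have $\cK\subset\dom S$. Hence $(0,y)\in\dom S$ for some $y\ne0$. But then $S(-By,y)=(y,0)$, so $(-By,y)\in\dom S^2\setminus\cK$, a contradiction.
\end{remark}

\section{Independent systems of functionals}\label{s4}
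In this section and the next we assume that
\begin{equation}\label{H}
A\text{ is unbounded and }X_\infty\text{ is dense in }X_k\text{ for every }k\in\dN_0 .
\end{equation}
In particular, $X_\infty$ is ample. Let $a_j\in\dN_0$ and $\lambda_j\in\dC$, $j\in\dN$, be given, and put $\Omega=\dN\times\dN_0$. For functionals $v_j\in X_{a_j}^*$ and $\sigma=(j,s)\in\Omega$ define
\[
\f_\sigma(f)=v_j\left((A-\lambda_jI)^sf\right),\qquad|\sigma|=a_j+s .
\]
We give $\f_\sigma$ the order $|\sigma|$. For $\Sigma\subseteq\Omega$ and $k\le\infty$ put
\[
Z_k(\Sigma)=\{f\in X_k:\f_\sigma(f)=0\text{ for all }\sigma\in\Sigma\text{ with }|\sigma|\le k\}.
\]

\begin{proposition}\label{system}
One can choose $v_j\in X_{a_j}^*$ with $\|v_j\|\le1/j$ so that
\begin{enumerate}
\item $Z_\infty(\Sigma)$ is dense in $Z_k(\Sigma)$ for all $\Sigma\subseteq\Omega$ and $k\in\dN_0$;
\item for each $j$ there is $e_j\in Z_\infty(\Omega\setminus\{(j,0)\})$ with $v_j(e_j)=1$;
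\item $Z_\infty(\Omega)$ is ample.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $\Omega_j=\{1,\dots,j\}\times\dN_0$. We choose the $v_j$ and finite sets $C_j\subset X_\infty$ alternately. At step $j$ we use Lemma \ref{generic}, with $E=X_\infty$ and all $s$, and Baire's theorem. They give $v_j=(\cdot,g_j)_{a_j}$ of norm at most $1/j$ such that $\{\f_\sigma\}_{\sigma\in\Omega_j}$ is free on $X_\infty$ and
\begin{equation}\label{commit}
v_j(A^sf)=0\qquad(s\le j,\ f\in C_1\cup\dots\cup C_{j-1}).
\end{equation}
By Lemma \ref{free} and \eqref{H}, $X_\infty\cap Z_{k+1}(\Sigma)$ is dense in $Z_k(\Sigma)$ for every $\Sigma\subseteq\Omega_j$. Using also the independence in Lemma \ref{free} and Lemma \ref{ample}(1), we include in $C_j$ the following vectors of $X_\infty$:
\begin{enumerate}
\item[$(\alpha)$] for $k,l\le j$ and $\Sigma\subseteq\Omega_j$, a vector of $Z_{k+1}(\Sigma)$ at $\|\cdot\|_k$-distance less than $1/j$ from $P_k[Z_k(\Sigma)]x_{k,l}$;
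\item[$(\beta)$] for $i\le j$ with $a_i\le j$, a vector $f\in Z_{a_i}(\Omega_j\setminus\{(i,0)\})$ with $v_i(f)=1$;
\item[$(\gamma)$] a vector $f\in Z_1(\Omega_j)$ with $\|Af\|>j\|f\|$.
\end{enumerate}
Finitely many vectors suffice, since only finitely many $\sigma\in\Omega_j$ have $|\sigma|\le j+1$.

When all the $v_j$ have been chosen, \eqref{commit} yields
\begin{equation}\label{keep}
C_j\cap Z_k(\Sigma\cap\Omega_j)\subseteq Z_k(\Sigma)\qquad(k\le j+1,\ \Sigma\subseteq\Omega).
\end{equation}
The subspaces $Z_k(\Sigma\cap\Omega_j)$ decrease to $Z_k(\Sigma)$. So $(\alpha)$ and \eqref{keep} show that $Z_{k+1}(\Sigma)$ is dense in $Z_k(\Sigma)$, and Lemma \ref{ML} gives (1). By $(\beta)$ and \eqref{keep}, the bounded functional $v_i$ is non-zero on $Z_{a_i}(\Omega\setminus\{(i,0)\})$. By $(\gamma)$ and \eqref{keep}, $Z_1(\Omega)$ is ample. Together with (1), these two facts give (2) and (3).
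\end{proof}

\section{Chains with prescribed defects}\label{s5}
\begin{proposition}\label{chains}
Assume \eqref{H}. Let $\mathbf q$ be a monotone array and let $\kappa=\kappa(\mathbf q)$.
\begin{enumerate}
\item If the numbers $c_k$ satisfy \eqref{cond}, then there is a chain $E$ such that $E_\infty$ is ample, $q_{k,n}(E)=q_{k,n}$ and $c_k(E)=c_k$.
\item If $\kappa<\infty$ and $A$ is simple, then there is a chain $E$ such that $E_n$ is ample for all $n\in\dN$, $q_{k,n}(E)=q_{k,n}$ and $E_\infty=\{0\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
We treat both cases together.

\textbf{Indices.} By monotonicity there are an at most countable set $J$ and integers $0\le a_j\le n_j$, $j\in J$, such that
\begin{equation}\label{count}
\#\{j\in J:n_j=n,\ a_j\le k\}=q_{k,n},\qquad k\le n .
\end{equation}
If $\kappa<\infty$, the minimality of $\kappa$ provides an infinite set $L\subseteq J$ on which $a_j=\kappa$ and the $n_j$ are pairwise distinct. If $\kappa=\infty$, put $L=\emptyset$. For $m\in\dN_0$ the set $L_m=\{i\in L:n_i<m\}$ is finite.

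In case (1) take a further set $J'$ and integers $0\le a_j<\kappa$, $j\in J'$, with
\[
\#\{j\in J':a_j\le k\}=r_k,\qquad k<\kappa .
\]
Note that $J'=\emptyset$ if $L=\emptyset$. In case (2) put $J'=\emptyset$. We regard $J$ and $J'$ as disjoint subsets of $\dN$ and put $a_j=0$ for all other $j$. Let $\Theta=(J\cup J')\times\{1,2,\dots\}\subset\Omega$.

\textbf{Functionals.} In case (1) apply Proposition \ref{system} with all $\lambda_j=0$. If $J'\ne\emptyset$, let $\{w_i\}_{i\in L}$ run through $\{v_j\}_{j\in J'}$, taking each value infinitely often. If $J'=\emptyset$, put $w_i=0$.

In case (2) the deficiency subspaces of $A$ span a dense manifold. Choose non-real $\lambda_i$ and vectors $y_i\perp\ran(A-\lambda_iI)$, $i\in L$, so that the $y_i$ span a dense manifold and each of them is repeated infinitely often. Put $w_i=(\cdot,y_i)$, put $\lambda_j=0$ for $j\notin L$, and apply Proposition \ref{system}.

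In both cases $w_i$ is bounded on $X_{\max\{\kappa-1,0\}}$, and
\begin{equation}\label{eig}
w_i\left((A-\lambda_iI)f\right)=0,\qquad f\in Z_{\kappa+1}(\Theta).
\end{equation}
Define
\[
u_j=v_j\quad(j\in J\setminus L),\qquad u_i=t_iv_i+w_i\quad(i\in L).
\]
The numbers $t_i\in(0,1]$ are chosen in the order of increasing $n_i$, so that all the matrices
\begin{equation}\label{matrix}
\left(u_i(e_{i'})\right)_{i,i'\in L_m}={\rm diag}(t_i)+\left(w_i(e_{i'})\right)
\end{equation}
are invertible. This is possible because each determinant is an affine function of the last $t_i$, whose slope is the preceding determinant.

\textbf{The chain.} Put
\[
E_m=\{f\in Z_m(\Theta):u_j(f)=0\text{ for all }j\in J\text{ with }n_j<m\}.
\]
This is a subspace of $X_m$, $E_0=\cH$, and $E_{m+1}\subseteq E_m$. Let $f\in E_{m+1}$. If $(j,s)\in\Theta$ has order at most $m$, then
\[
\f_{j,s}(Af)=\f_{j,s+1}(f)+\lambda_j\f_{j,s}(f)=0 .
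\]
If $n_j<m$, then $u_j((A-\lambda_jI)f)=0$ by \eqref{eig} and $\f_{j,1}(f)=0$. Hence $u_j(Af)=\lambda_ju_j(f)=0$. Thus $E$ is a chain. For $m\in\dN$ the space $E_m$ is ample, since it contains the common kernel of $\{u_i\}_{i\in L_m}$ in $Z_\infty(\Omega)$.

\textbf{Closures.} We claim that for $k\le m<\infty$
\begin{equation}\label{clos}
\cl_kE_m=\{f\in Z_k(\Theta):u_j(f)=0\text{ for }j\in J,\ a_j\le k,\ n_j<m\}.
\end{equation}
Let $\Sigma=\Theta\cup\{(j,0):j\in J\setminus L,\ n_j<m\}$, and let $\Phi=\{u_i\}_{i\in L_m}$ with all orders equal to $\kappa$. Then $E_m=Z_m(\Sigma)\cap\ker\Phi$. Also $\cl_kZ_m(\Sigma)=Z_k(\Sigma)$ by Proposition \ref{system}(1). By Lemma \ref{free} it remains to check that $\Phi$ is free on $Z_m(\Sigma)$.

Note that $e_i\in Z_\infty(\Sigma)$ for $i\in L$. So for $\kappa=0$ the freeness follows from the invertibility of \eqref{matrix}. Let $\kappa\ge1$, and let $u=\sum_{i'\in L_m}\alpha_{i'}u_{i'}$ with $\alpha_i\ne0$ for some $i$. Since $e_i\in Z_{\kappa-1}(\Omega)$, there are $f_\nu\in Z_\infty(\Omega)$ with $\|e_i-f_\nu\|_{\kappa-1}\to0$. Then $e_i-f_\nu\in Z_m(\Sigma)$ and $u(e_i-f_\nu)\to\alpha_it_i\ne0$. So $u$ is not $(\kappa-1)$-bounded on $Z_m(\Sigma)$, and \eqref{clos} is proved.

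\textbf{The numbers $q_{k,n}(E)$.} By \eqref{clos}, $\cl_kE_{n+1}$ is the common kernel in $\cl_kE_n$ of the $u_j$ with $n_j=n$ and $a_j\le k$. In view of \eqref{count}, it suffices to show that these functionals are linearly independent on $E_n$.

Let $\Delta$ be a finite set of such indices, and let $V=\spn\{e_j:j\in\Delta\cup L_{n+1}\}$. Then $V\subset Z_\infty(\Theta)$, and the $u_j$ with $j\in J\setminus(L\cup\Delta)$ vanish on $V$. The matrix $(u_j(e_{j'}))$, $j,j'\in\Delta\cup L_{n+1}$, is block triangular. Its diagonal blocks are an identity matrix and the matrix \eqref{matrix} for $m=n+1$. So the $u_j$, $j\in\Delta\cup L_{n+1}$, take arbitrary values on $V$. Prescribing zero values on $L_n$, we obtain vectors of $E_n$ with arbitrary values of $u_j$, $j\in\Delta$. Hence $q_{k,n}(E)=q_{k,n}$.

\textbf{The manifold $E_\infty$.} Let $f\in E_\infty$. For $i\in L$ we have
\[
|w_i(f)|=t_i|v_i(f)|\le\|f\|_\kappa/i .
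\]
Each $w_i$ is repeated infinitely often, so $w_i(f)=v_i(f)=0$ for all $i\in L$. In case (2) this gives $f=0$, and the proof of (2) is finished.

In case (1) it gives $E_\infty=Z_\infty(\Theta')$, where $\Theta'=(J\cup J')\times\dN_0$. Hence $E_\infty$ is ample and $\cl_kE_\infty=Z_k(\Theta')$. Let $k<\kappa$, so that $L_k=\emptyset$. Then $Z_k(\Theta')$ is the common kernel in $E_k$ of the $v_j$ with
\[
j\in J,\ a_j\le k\le n_j,\qquad\text{or}\qquad j\in J',\ a_j\le k .
\]
The corresponding vectors $e_j$ belong to $E_k$, so these functionals are independent there. Therefore $c_k(E)=\sum_{n\ge k}q_{k,n}+r_k=c_k$. For $k\ge\kappa$ the sum $\sum_{n\ge k}q_{k,n}$ is infinite, and $c_k(E)=\infty=c_k$.
\end{proof}

\section{Description of all possible defects}
\begin{theorem}\label{main}
Let $A$ be an unbounded closed symmetric operator in $\cH$ such that $\bigcap_n\dom A^n$ is dense. For numbers $q_{k,n},c_k\in\dN_0\cup\{\infty\}$ the following are equivalent:
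\begin{enumerate}
\item[(i)] they are the defects of a closed symmetric operator in $\cH$;
\item[(ii)] they are the defects of a simple closed restriction $S$ of $A$ with $d_\infty(S)=\infty$;
\item[(iii)] the array $\mathbf q$ is monotone and \eqref{cond} holds.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication (ii)$\Rightarrow$(i) is trivial.

(i)$\Rightarrow$(iii). For $k<n$ the natural map
\[
\cl_{k+1}D_n/\cl_{k+1}D_{n+1}\to\cl_kD_n/\cl_kD_{n+1}
\]
has dense range. So $q_{k,n}\le q_{k+1,n}$. Put
\[
W_k=\bigcap_{n\ge k}\cl_kD_n,\qquad\rho_k=\dim(W_k/\cl_kD_\infty).
\]
Then $c_k=\rho_k+\sum_{n\ge k}q_{k,n}$. Let $\kappa=\kappa(\mathbf q)$. If $k<\kappa$, then $W_k=\cl_kD_n$ for all large $n$. Hence for $k+1<\kappa$ the space $W_{k+1}$ is dense in $W_k$, and $\rho_k\le\rho_{k+1}$.

If $\kappa<\infty$, then \eqref{cond} holds with $r_k=\rho_k$ for $k<\kappa$ and $r_k=\infty$ for $k\ge\kappa$. If $\kappa=\infty$, then $\bigcap_kW_k=D_\infty$ is dense in every $W_k$ by Lemma \ref{ML}. So all $\rho_k$ vanish.

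(iii)$\Rightarrow$(ii). The spaces $\cl_nX_\infty$ form a chain with intersection $X_\infty$. This intersection is ample, because it is dense in $\cH$ and $A$ is unbounded. Theorem \ref{real} with $F_0=\{0\}$ gives a simple closed restriction $A_1$ of $A$ with $\cl_kD_\infty(A_1)=D_k(A_1)$ for all $k$. It is unbounded, since otherwise it would be defined on all of $\cH$. So $A_1$ satisfies \eqref{H}.

Now take the chain $E$ for $A_1$ given by Proposition \ref{chains}(1), and apply Theorem \ref{real} once more with $F_0=\{0\}$. The resulting operator $S\subseteq A_1$ is simple and has the required defects. The space $\overline{D_\infty(S)}=\overline{E_\infty}$ is infinite-dimensional.
\end{proof}

\begin{remark}\label{sharp}
If {\rm(iii)} implies {\rm(ii)} for a closed symmetric operator $A$, then $A$ satisfies the assumptions of the theorem. Indeed, a restriction with $c_0=0$ shows that $D_\infty(A)$ is dense. If $A$ were bounded, it would be its own only closed densely defined restriction. Then the values $q_{0,0}=0$, $q_{1,1}=1$ would not be attained.
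\end{remark}

It remains to treat the case $d_\infty<\infty$. Let $e(A)$ be the dimension of the linear span of the eigenvectors of $A$.

\begin{theorem}\label{finite}
Let $A$ be as in Theorem \ref{main}.
\begin{enumerate}
\item Let an array $\mathbf q$ and $d\in\dN_0$ be given. The following are equivalent:
\begin{enumerate}
\item[(i)] $A$ has a closed restriction $S$ such that $q_{k,n}(S)=q_{k,n}$, $d_n(S)=\infty$ for all finite $n$, and $d_\infty(S)=d$;
\item[(ii)] $\mathbf q$ is monotone, $\kappa(\mathbf q)<\infty$ and $d\le e(A)$.
\end{enumerate}
\item Let $N\in\dN$. Let numbers $q_{k,n}$ be given for $k\le n\le N-2$, and let $d_n\in\dN_0$ be given for $n\ge N$. The following are equivalent:
\begin{enumerate}
\item[(i)] $A$ has a closed restriction $S$ with these values and $d_{N-1}(S)=\infty$;
\item[(ii)] $q_{0,n}\le\dots\le q_{n,n}$ for $n\le N-2$,
\[
d_N-d_{N+1}\ge d_{N+1}-d_{N+2}\ge\dots\ge0,
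\]
and $d:=\lim d_n\le e(A)$.
\end{enumerate}
\end{enumerate}
The remaining numbers are determined by the given ones. In both cases $d_\infty(S)=d$ and $c_k(S)=d_k(S)-d$. In case {\rm(2)}, $q_{k,n}(S)=d_n(S)-d_{n+1}(S)$ for $n\ge N-1$.
\end{theorem}
\begin{proof}
The last assertions are immediate from the definitions.

(i)$\Rightarrow$(ii). Monotonicity was proved in Theorem \ref{main}. A finite-dimensional $D_\infty$ is invariant, so it is spanned by eigenvectors, and $d\le e(A)$. If $\kappa(\mathbf q)=\infty$, the proof of Theorem \ref{main} shows that $\overline{D_\infty}=\overline{D_n}$ for large $n$. This is impossible in case (1). Finally, $S$ induces an injective map $D_{n+1}/D_{n+2}\to D_n/D_{n+1}$, which gives the inequalities for the $d_n$.

(ii)$\Rightarrow$(i). The span of $d$ orthonormal eigenvectors reduces $A$, and the part of $A$ in its orthogonal complement again satisfies the assumptions. Adding this span back does not change the defects and increases every $d_n$ by $d$. So we may assume that $d=0$. As in the proof of Theorem \ref{main}, we may also assume that $A$ is simple and satisfies \eqref{H}. Then case (1) follows from Proposition \ref{chains}(2) and Theorem \ref{real}.

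In case (2), extend the array by zeros and take a chain $E$ with this array and with ample $E_\infty$, by Proposition \ref{chains}(1). The differences $d_n-d_{n+1}$ are non-increasing and eventually zero. So there are finitely many integers $\ell_i\ge N$ with
\[
\#\{i:\ell_i\ge n\}=d_n-d_{n+1},\qquad n\ge N .
\]
Starting from $\{0\}$, apply Lemma \ref{ample}(3) to $E_\infty$ and then Lemma \ref{grow}, with $m=\ell_1,\ell_2,\dots$ in turn. Since $E_\infty$ is invariant, we get a finite-dimensional $F_0\subset E_\infty$ with
\[
\dim F_0^{(n)}=\sum_i\max\{\ell_i-n+1,0\}=d_n,\qquad n\ge N .
\]
Put $E'_n=E_n$ for $n<N$ and $E'_n=F_0^{(n)}$ for $n\ge N$. This is a chain, and $F_0^{(n)}\subseteq E_n'$ for all $n\in\dN$. Theorem \ref{real} gives $S$ with $D_n(S)=F_0^{(n)}$ for $n\ge N$. Moreover, $\overline{D_{N-1}(S)}=\overline{E_{N-1}}$, and $q_{k,n}(S)=q_{k,n}$ for $n\le N-2$.
\end{proof}

For example, take $q_{0,n}=0$ and $q_{k,n}=1$ for $k\ge1$ in (1), with $d=0$. This gives a restriction which has no non-zero $C^\infty$-vector, although all its powers are densely defined. Zero data in (2) give a restriction for which $\dom S^{N-1}$ is a core of every lower power, while $\dom S^N=\{0\}$.

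The next statement lists all possible patterns of cores; compare \cite[Section 4]{Sch}. A core of $S^0$ means a dense manifold.

\begin{corollary}
Let $A$ be as in Theorem \ref{main}, and let $\theta:\dN_0\to\dN_0\cup\{\infty\}$ satisfy $\theta(k)\ge k$. The following are equivalent:
\begin{enumerate}
\item[(i)] $A$ has a closed restriction $S$ such that, for $k\le m<\infty$, $\dom S^m$ is a core of $S^k$ exactly when $m\le\theta(k)$;
\item[(ii)] $k\le l\le\theta(k)$ implies $\theta(l)\le\theta(k)$.
\end{enumerate}
\end{corollary}
\begin{proof}
The property in (i) means that $\theta(k)=\inf\{n\ge k:q_{k,n}(S)\ne0\}$. So (ii) follows from monotonicity. Conversely, put $q_{k,n}=1$ if $n\in\{\theta(0),\dots,\theta(k)\}$, and $q_{k,n}=0$ otherwise. This array is monotone. By (ii), the infimum above equals $\theta(k)$. Apply Theorem \ref{main} with $r_k=0$.
\end{proof}

\begin{corollary}\label{anychain}
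For subspaces $\cK_1\supseteq\cK_2\supseteq\cdots$ of $\cH$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\cK_n=\overline{\dom S^n}$, $n\in\dN$, for a closed symmetric operator $S$;
\item[(ii)] the same holds for a closed nonnegative operator $S$;
\item[(iii)] $\dim\cK_n+\dim\cK_{n+2}\ge2\dim\cK_{n+1}$ whenever $\dim\cK_n<\infty$.
\end{enumerate}
\end{corollary}
\begin{proof}
The implication (ii)$\Rightarrow$(i) is trivial. The implication (i)$\Rightarrow$(iii) follows from the injectivity of $D_{n+1}/D_{n+2}\to D_n/D_{n+1}$. Assume (iii).

Suppose that all $\cK_n$ are infinite-dimensional. Choose an orthonormal basis of $\cH$ which contains a basis of every $\cK_n$, and pick distinct basis vectors $h_n\in\cK_n$. Let $A$ be the diagonal selfadjoint operator with $Ah_n=nh_n$ which vanishes on the other basis vectors. No $\cK_n$ is contained in $\dom A$. Condition (ii) of Corollary \ref{closures} holds, since $E_n$ contains all basis vectors lying in $\cK_n$. That corollary gives $S$.

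Otherwise let $\cK_N$ be the first finite-dimensional term, and put $\cK_0=\cH$. Apply Theorem \ref{finite}(2) to an unbounded nonnegative diagonal operator, with $q_{k,n}=\dim(\cK_n\ominus\cK_{n+1})$ and $d_n=\dim\cK_n$. The sequences $\{\overline{D_n(S)}\}$ and $\{\cK_n\}$ then have successive differences of equal dimensions and intersections of equal dimensions. So a unitary operator carries the first sequence to the second.
\end{proof}

\section{Squares and the families $\cT_z$}
We recall the construction of \cite{Arl23,Arl24}. Let $T$ be a maximal dissipative operator in a Hilbert space $\sM$, and let $\{\cE,\Gamma\}$ be a boundary pair for it. This means that $\Gamma:\dom T\to\cE$ has dense range and $\IM(Tf,f)=\|\Gamma f\|^2$. For $\IM z>0$ the operator $\cT_z$ in $\sM\oplus\cE$ is given by
\begin{equation}\label{Tz}
\cT_z\begin{bmatrix}f\\-(\IM z)^{-1/2}\,\Gamma f\end{bmatrix}=\begin{bmatrix}Tf\\-\bar z(\IM z)^{-1/2}\,\Gamma f\end{bmatrix},\qquad f\in\dom T .
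\end{equation}
We need two facts from \cite[Theorems 5.2 and 8.2]{Arl24}.
\begin{itemize}
\item If $S$ is closed, densely defined and symmetric, and $\IM z_0>0$, then $S=\cT_{z_0}$ for a suitable $T$ in $\sM=\ran(S-\bar z_0I)$, with $\cE=\sM^\perp$.
\item All $\cT_z$ are closed and symmetric. If one of them is densely defined, then all are, and $\dom\cT_z^*$ does not depend on $z$.
\end{itemize}

\begin{theorem}\label{squares}
Let $A$ be as in Theorem \ref{main}, let $\IM z_0>0$, and let $p,q,d\in\dN_0\cup\{\infty\}$. The following are equivalent:
\begin{enumerate}
\item[(i)] there is a closed densely defined symmetric operator $S$ in $\cH$ with
\begin{equation}\label{pqd}
q_{0,1}(S)=p,\qquad q_{1,1}(S)=q,\qquad\dim\dom S^2=d ;
\end{equation}
\item[(ii)] there is a family \eqref{Tz} of densely defined operators in $\cH$ such that $\cT_{z_0}\subseteq A$ and every $\cT_z$ satisfies \eqref{pqd};
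\item[(iii)] $p\le q$ and $\max\{p,d\}=\infty$.
\end{enumerate}
If $A\ge0$, then the operators in {\rm(ii)} are nonnegative for $0<\arg z\le\arg z_0$.
\end{theorem}
\begin{proof}
The implication (ii)$\Rightarrow$(i) is trivial. The implication (i)$\Rightarrow$(iii) follows from monotonicity and from $p+d=\dim\cH$.

Assume (iii). There is a closed restriction $S$ of $A$ with $q_{0,0}(S)=0$ which satisfies \eqref{pqd}. For $d=\infty$ it is given by Theorem \ref{main}. For $d<\infty$ we have $p=q=\infty$, and it is given by Theorem \ref{finite}(2) with $N=2$, $d_2=d$ and $d_3=0$. Write $S=\cT_{z_0}$. It remains to show that the three numbers in \eqref{pqd} do not depend on $z$.

By \eqref{Tz}, $\ran(\cT_z-\bar zI)=\sM$ and $\sM\cap\dom\cT_z=\ker\Gamma$. The operator $R_z=(\cT_z-\bar zI)^{-1}$ is an isomorphism of $\sM$ onto $\dom\cT_z$ with the graph norm. It maps $\ker\Gamma$ onto $\dom\cT_z^2$. Hence
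\[
d_2(\cT_z)=\dim\ker\Gamma,\qquad q_{1,1}(\cT_z)=\dim(\sM\ominus\ker\Gamma).
\]
As an operator from $\sM$ into $\cH$, $R_z$ has dense range. So its adjoint is injective, and the range of the adjoint is $\sM\cap\dom\cT_z^*$. A vector $h$ is orthogonal to $\dom\cT_z^2$ if and only if $R_z^*h\perp\ker\Gamma$. Therefore
\[
q_{0,1}(\cT_z)=\dim\left(\dom\cT_z^*\cap(\sM\ominus\ker\Gamma)\right),
\]
which is a quantitative form of the criteria in \cite[Theorem 10.1]{Arl24}. None of the three right-hand sides depends on $z$, so (ii) holds.

Finally, on the vector in \eqref{Tz} the quadratic form of $\cT_z$ equals $\RE(Tf,f)+\cot(\arg z)\|\Gamma f\|^2$, as in \cite[Proposition 8.4]{Arl24}. This is a non-increasing function of $\arg z$. If $A\ge0$, it is nonnegative at $z=z_0$, and the last assertion follows.
\end{proof}

Take $A\ge0$ and $\arg z_0=\pi-\alpha$, where $\alpha\in(0,\pi/2)$. The triples $(0,0,\infty)$, $(0,1,\infty)$, $(1,1,\infty)$ and $(\infty,\infty,0)$ then give the cases (I)--(IV) of \cite[Theorem 9.1]{Arl24}, including its assertion on nonnegativity.

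\end{document}
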